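\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\br}{\bar\rho}
\newcommand{\bt}{\bar\theta}
\newcommand{\bM}{\bar M}
\newcommand{\bL}{\bar L}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Existence of self-similar core collapse in the\\
gravothermal fluid model via a fast--slow reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-gravitating gas can grow hotter at its center by losing heat. In the
standard fluid model of this process, which is used for star clusters and for
halos of self-interacting dark matter, computations going back to Lynden-Bell
and Eggleton (1980) show a core that collapses self-similarly in finite time
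with an anomalous exponent. We prove that such a solution exists, for a class of
power-law conductivities that contains both physical cases. Scale invariance
turns the singular equations for the profile into an autonomous system of four
equations, in which the profile is a heteroclinic orbit. Far from the core this
system has a repelling fast direction and a planar slow flow with a saddle. The
exponent and the rate of collapse must be tuned to avoid both instabilities,
and we show by a topological argument that this is possible. The proof uses no
numerical computation.
\end{abstract}

\section{Introduction}\label{sec:intro}
The subject of this paper is the system
\begin{equation}\label{sys}
\begin{gathered}
 \rho_t+\frac1{r^2}\big(r^2\rho U\big)_r=0,\qquad
 (\rho\theta)_r=-\frac{\rho M}{r^2},\qquad M_r=r^2\rho,\\
 \rho\theta\,(s_t+Us_r)=\frac1{r^2}\big(r^2\kappa\,\theta_r\big)_r ,
\end{gathered}
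\end{equation}
posed for $r>0$ with $M(0,t)=0$. It governs the slow evolution of a spherical
cloud of monatomic gas that is bound by its own gravity and conducts heat. The
unknowns are the density $\rho$, the temperature $\theta$, the radial velocity
$U$ and the enclosed mass $M$. The entropy and the conductivity are
\[
 s=\log\frac{\theta^{3/2}}{\rho},\qquad \kappa=\rho^a\theta^b .
\]
System \eqref{sys} is known as the \emph{gravothermal fluid model}. With
$(a,b)=(1,-\frac12)$ it describes star clusters \cite{LBE}, and with
$(a,b)=(1,\frac32)$ dilute halos of self-interacting dark matter \cite{BSI}
(see Section~\ref{sec:back}).

Conduction tends to level the temperature, but here it competes with gravity. A
core that gives heat to its surroundings contracts, becomes hotter, and then
gives off heat faster. This runaway is called the \emph{gravothermal
catastrophe} \cite{Ant,LBW}. Lynden-Bell and Eggleton \cite{LBE} proposed that
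it ends in a focusing self-similar solution
\begin{equation}\label{ansatz}
 \rho=R^{-\alpha}\,\br\Big(\frac rR\Big),\qquad
 \theta=R^{2-\alpha}\,\bt\Big(\frac rR\Big),
\end{equation}
whose core radius $R(t)$ vanishes at a finite time and leaves behind a cusp
$\rho\propto r^{-\alpha}$. Dimensional analysis does not fix $\alpha$. It is an
eigenvalue of a singular boundary value problem, and numerical integration gives
$\alpha\approx2.21$ for star clusters \cite{LBE} and $\alpha\approx2.19$ for dark
matter \cite{BSI}. These solutions underlie the theory of core collapse. To our
knowledge their existence has not been proved for any $(a,b)$.

We prove it under the assumption
\begin{equation}\label{hyp}
 a\ge1,\qquad 3a+2b\ge2,
\end{equation}
which covers both cases above. Precisely, we show that \eqref{sys} has a smooth
solution of the form \eqref{ansatz} that blows up in finite time, with
\begin{equation}\label{result}
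 2<\alpha<\tfrac52,\qquad \br'<0,\qquad \bt'<0,\qquad
 \lim_{\xi\to\infty}\xi^{\alpha}\br(\xi)\in(0,\infty),
\end{equation}
and with entropy increasing outwards; see Theorems~\ref{thm:orbit} and
\ref{thm:pde}. These are the qualitative properties of the computed solutions.
We do not prove uniqueness or stability, and we do not certify the computed
values of $\alpha$.

Our approach comes from the work of Lee and Tzavaras \cite{LT} on shear bands,
where an instability also competes with diffusion. They look for focusing
solutions with an undetermined exponent, remove the singularity of the profile
equations by passing to scale-invariant ratios, and obtain the profile as a
heteroclinic orbit of a fast--slow system whose slow flow is planar. The same
steps lead here to the system \eqref{P} below. Two features are new. First,
\eqref{sys} contains no small parameter. That role is taken by one of the
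unknowns, which is small only far from the core. Second, the equilibrium to be
reached has two unstable directions, so that the connection occurs only for
special values of two parameters, one of which is $\alpha$. We find such values
by constructing a region that orbits can leave only by crossing its boundary, in
the manner of Wa\.zewski \cite{Waz}, and by showing that not all of them leave.

Section~\ref{sec:back} describes the model and earlier work.
Section~\ref{sec:ss} derives the autonomous system, and Section~\ref{sec:dyn}
studies its equilibria and identifies the orbit that we need. The orbit is
constructed in Section~\ref{sec:proof}. Section~\ref{sec:sol} describes the
resulting solution of \eqref{sys}. The general results that we quote are stated
in the appendix.

\section{Background and the Physical Problem}\label{sec:back}
Antonov \cite{Ant} found that a confined isothermal sphere ceases to be a local
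maximum of the entropy when its center is dense enough. Lynden-Bell and Wood
\cite{LBW} traced this to the negative heat capacity of the core, and Hachisu et
al.\ \cite{HNNS} followed the nonlinear evolution of a conducting sphere
numerically. In \eqref{sys} the evolution is assumed to be slow compared with the
time of free fall, so the momentum equation is replaced by hydrostatic balance.
The physical constants have been scaled to one.

In a dilute system of particles, heat is carried over one gravitational scale
height in one relaxation time. This gives $\kappa\propto\rho\theta^{3/2}\sigma$,
where $\sigma$ is the scattering cross section. If $\sigma$ falls off as the
$n$-th power of the thermal speed, then $a=1$ and $b=(3-n)/2$. The value $n=0$
corresponds to hard spheres, and $n=4$ to gravitational encounters between stars.
Intermediate values occur in models of dark matter \cite{OBGKS}. The whole range
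$0\le n\le4$ satisfies \eqref{hyp}. Self-similar collapse is also seen in
Fokker--Planck computations \cite{Cohn} and in particle simulations \cite{KS}.
The bounds $2<\alpha<\frac52$ were argued in \cite{LBE} on physical grounds: the
temperature should decrease outwards, and the energy of the core should tend to
zero.

The closest rigorous results known to us concern other mechanisms of collapse.
For the Euler--Poisson system, where gravity drives the gas against its inertia,
Guo, Had\v zi\'c and Jang \cite{GHJ} constructed the Larson--Penston solution and,
with Schrecker \cite{GHJS}, the Yahil solutions. For drift--diffusion models with
a spatially uniform temperature, self-similar blow-up was obtained in
\cite{HMV,GP}. In those problems scaling determines the exponent, and there is no
conduction of heat from a core to a halo.

\section{Focusing Self-similar Solutions}\label{sec:ss}
For every $\alpha$, system \eqref{sys} is invariant under
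\[
 (\rho,\theta,U)(r,t)\mapsto
 \big(\lambda^{\alpha}\rho,\ \lambda^{\alpha-2}\theta,\ \lambda^{\chi-1}U\big)
 (\lambda r,\lambda^{\chi}t),\qquad \chi=a\alpha+(b-1)(\alpha-2).
\]
We take $2\le\alpha\le\frac52$. Then \eqref{hyp} gives
$\chi\ge a(3-\frac\alpha2)>0$. For a constant $c>0$, the rate of collapse, we set
\begin{equation}\label{R}
 R(t)=\Big(\frac{\chi c\,(T-t)}{3-\alpha}\Big)^{1/\chi},\qquad \xi=\frac r{R(t)},
\end{equation}
and we look for solutions of the form \eqref{ansatz}, with
$M=R^{3-\alpha}\bM(\xi)$. The continuity equation amounts to $M_t+UM_r=0$, so it
holds with
\begin{equation}\label{U}
 U=\frac rR\,\frac{dR}{dt}\Big(1-\frac{(3-\alpha)\bM}{\xi^3\br}\Big).
\end{equation}
Let $\bar s$ and $\bar\kappa$ be the entropy and conductivity of the profile. We
have $s=(3-\frac\alpha2)\log R+\bar s$, and $M$ is constant along particle paths.
Hence $s_t+Us_r=-cR^{-\chi}(k-J)$, where
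\[
 k=\frac{3-\alpha/2}{3-\alpha},\qquad J=\frac{d\bar s}{d\log\bM}.
\]
The remaining equations of \eqref{sys} become
\begin{equation}\label{profile}
 \bM'=\xi^2\br,\qquad (\br\bt)'=-\frac{\br\bM}{\xi^2},\qquad
 \xi^2\bar\kappa\,\bt'=-c\bL,\qquad \bL'=\xi^2\br\bt\,(k-J).
\end{equation}
The third one defines the luminosity $\bL$. At the center we require
$\br=\bt=1$ and $\bM=\bL=0$. The map $\alpha\mapsto k$ is increasing from
$[2,\frac52]$ onto $[2,\frac72]$, and we use $k$ as the parameter from now on.

System \eqref{profile} is singular at $\xi=0$. We introduce $\eta=\log\xi$ and
the ratios
\begin{equation}\label{ratios}
 u=\frac{\xi^3\br}{\bM},\qquad v=\frac{\bM}{\xi\bt},\qquad
 \ell=\frac{\bL}{\bM\bt},\qquad z=\frac{c\,\bt}{\bar\kappa},\qquad
 w=-\frac{\xi\bt'}{\b t}\Big|_{\phantom{.}}\!\!,
\end{equation}
where the denominator of $w$ is $\bt$; that is, $w=-d\log\bt/d\eta$. The first two
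are Milne's variables from the theory of stellar structure \cite{Cha}. By
\eqref{profile} we have $w=z\ell v$, $d\log\br/d\eta=w-v$ and $uJ=v-\frac52w$.
With a dot for $d/d\eta$, we obtain the polynomial system
\begin{equation}\label{P}
\begin{aligned}
 \dot u&=u\,(3-u-v+w),&\qquad \dot\ell&=ku-v+\tfrac52w-(u-w)\ell,\\
 \dot v&=v\,(u-1+w),& \dot z&=z\,\big(av-(a+1-b)w\big),
\end{aligned}
\qquad w=z\ell v .
\end{equation}
It will be convenient to write
\begin{equation}\label{delta}
 \dot z=z\,(v-\tfrac52w+\delta),\qquad \delta=(a-1)v-(a-b-\tfrac32)w .
\end{equation}
The function $\delta$ equals $(a-1)v$ at $w=0$ and $\frac15(3a+2b-2)v$ at
$w=\frac25v$. So assumption \eqref{hyp} says that
\begin{equation}\label{deltapos}
 \delta\ge0\quad\text{whenever}\quad 0\le w\le\tfrac25v .
\end{equation}

\section{The Dynamical System}\label{sec:dyn}

\subsection{Equilibria and their linearizations}

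\paragraph{The center.} Put $\omega=ck$. We also allow $\omega=0$, in which case
$z\equiv w\equiv0$ and $(u,v)$ describes the classical isothermal sphere. The
point $Q_0$ given by $(u,v,\ell,z)=(3,0,k,c)$ is an equilibrium of \eqref{P},
with eigenvalues $2,-3,-3,0$. Its unstable manifold is an analytic curve
transversal to $\{v=0\}$. We call the branch with $v>0$ the \emph{regular orbit},
and we fix its parametrization by $v=\frac13\xi^2+O(\xi^4)$. Near $\xi=0$ it is
an analytic function of $(\xi^2,k,\omega)$, and substitution gives
\begin{equation}\label{exp}
\begin{gathered}
 u=3-\tfrac35(1-\omega)v+O(v^2),\qquad
 \ell=k+\tfrac15\big(k\omega+\tfrac52\omega-1\big)v+O(v^2),\\
 z=c\,\Big(1+\tfrac12\big(a-(a+1-b)\omega\big)v+O(v^2)\Big).
\end{gathered}
\end{equation}
In particular $w/v\to\omega$ as $\xi\to0$. Along the regular orbit $u$ and $v$
are positive.

The regular orbit yields a profile. Define $\br,\bt$ by
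$\br(0)=\bt(0)=1$, $d\log\br/d\eta=w-v$ and $d\log\bt/d\eta=-w$, and put
$\bM=\xi\bt v$ and $\bL=\bM\bt\ell$. By \eqref{P}, the two sides of the formulas
for $u$ and $z$ in \eqref{ratios} have equal logarithmic derivatives, and they
agree at $\xi=0$. So \eqref{ratios} holds, and \eqref{profile} follows. The
functions $\br$ and $\bt$ are even and analytic.

\paragraph{The halo.} Far from the core we expect $z\to\infty$. With $\eps=1/z$,
and with $w$ in place of $\ell$, the last two equations of \eqref{P} read
\begin{equation}\label{fast}
\begin{aligned}
 \eps\dot w&=v\,\big(ku-v+\tfrac52w\big)+\eps w\,\big(v-1-\tfrac12w+\delta\big),\\
 \dot\eps&=-\eps\,\big(v-\tfrac52w+\delta\big).
\end{aligned}
\end{equation}
For small $\eps$ this is a fast--slow system in the sense of \cite{Fen}, with fast
variable $w$. Its critical manifold is the plane $w=\frac25(v-ku)$. The normal
eigenvalue $\frac52v$ is positive, so this manifold is normally hyperbolic and
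repelling. The reduced flow on it is
\begin{equation}\label{red}
 \dot u=u\Big(3-\big(1+\tfrac25k\big)u-\tfrac35v\Big),\qquad
 \dot v=v\Big(\big(1-\tfrac25k\big)u-1+\tfrac25v\Big).
\end{equation}
In the open quadrant \eqref{red} has a single equilibrium, which lifts to
\[
 Q_\infty:\qquad (u,v,w,\eps)=(3-\alpha,\ 2\alpha-2,\ \alpha-2,\ 0).
\]
The Jacobian determinant of \eqref{red} there is $\frac15uv(1-2k)<0$, so it is a
saddle. Also $\dot\eps/\eps=-\chi$ at $Q_\infty$.

\subsection{The orbit to be constructed}
We want the regular orbit to converge to $Q_\infty$. Since $Q_\infty$ has one
fast and one slow unstable direction, this imposes two conditions on the two
parameters $(k,\omega)$. The following quantities detect these directions:
\[
 x=\tfrac52w,\qquad J=\frac{v-x}u,\qquad H=k-J,\qquad
 q=\frac vu,\qquad G=2u+v-4 .
\]
The critical manifold is $H=0$. The saddle is the point $G=0$, $q=q_*$ on it,
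where
\[
 q_*=\frac{8k-10}3 .
\]
Note that $q_*\ge k$, with equality only for $k=2$, and that $G+4=(2+q)u$. Direct
calculation from \eqref{P} gives
\begin{align}
 \dot q&=qG,\qquad \dot G=u\,(2-q-G)+w\,(G+4),\label{qG}\\
 \dot x&=x\,\big(v-1-\tfrac15x+\delta\big)+\tfrac52zuvH,\label{xdot}\\
 u\dot J&=uJG-(J-1)ux-\tfrac25x^2-x\delta-\tfrac52zuvH.\label{Jdot}
\end{align}
If $x>0$, the factor $\frac52zv$ equals $x/\ell$. Since $x=u(q-k+H)$, we also
obtain from \eqref{qG} that
\begin{equation}\label{G0}
 \dot G=\tfrac15u\,\big(3(q-q_*)+8H\big)\qquad\text{when }G=0 .
\end{equation}
With $H=0$, the equation for $q$ and \eqref{G0} hold for the reduced flow
\eqref{red} as well.

We next record an identity that combines the balance of energy with the virial
theorem. The equations for $\ell$ and $G$ can be written as
\begin{equation}\label{lG}
 \dot\ell=u\,(k-J)-(u-w)\ell,\qquad
 \dot G=u\,(\tfrac72-J)-(u-w)\big(G+\tfrac32\big).
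\end{equation}
Both have the integrating factor $\bM\bt$. Along the regular orbit put
\[
 \langle h\rangle=\frac1{\bM\bt}\int_0^\xi h\,\bt\,d\bM,\qquad y=\langle1\rangle .
\]
Then $\ell=\langle k-J\rangle$ and $G+\frac32=\langle\frac72-J\rangle$, and
therefore
\begin{equation}\label{virial}
 G+\tfrac32=\ell+\big(\tfrac72-k\big)y,\qquad \dot y=u-(u-w)y,\qquad y>0 .
\end{equation}

\subsection{The profile at infinity}
\begin{proposition}\label{prop:asym}
Let $\omega>0$ and $k>2$. Suppose that the regular orbit exists for all $\eta$
and that $(u,v,w)\to(3-\alpha,2\alpha-2,\alpha-2)$ at an exponential rate as
$\eta\to\infty$. Then each of
\[
 \xi^{\alpha}\br,\qquad \xi^{\alpha-2}\bt,\qquad \xi^{\alpha-3}\bM,\qquad
 \xi^{\chi+2\alpha-5}\bL
\]
has a finite positive limit as $\xi\to\infty$.
\end{proposition}
\begin{proof}
The logarithmic derivatives of $\br,\bt,\bM,z$ with respect to $\eta$ converge
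exponentially to $-\alpha$, $2-\alpha$, $3-\alpha$, $\chi$. Integrate, and use
$\bL=\bM\bt w/(zv)$.
\end{proof}

\section{Construction of the Heteroclinic Orbit}\label{sec:proof}
\begin{theorem}\label{thm:orbit}
Assume \eqref{hyp}. There exist $k\in(2,\frac72)$ and $\omega\in(0,\frac25)$ such
that the regular orbit of \eqref{P} exists for all $\eta\in\mathbb R$, satisfies
\[
 0<w<\tfrac25v ,
\]
and has $(u,v,w,1/z)\to Q_\infty$ at an exponential rate as $\eta\to\infty$.
\end{theorem}

Throughout this section $2\le k\le\frac72$, and $0\le\omega<\frac25$ unless stated
otherwise. The argument has four parts:
\begin{enumerate}[(i)]
\item We derive bounds that hold while $0\le w\le\frac25v$.
\item We define an exit set and show that a regular orbit which touches it enters
its interior.
\item We show that an orbit which never exits, and on which $(\frac72-k)y$ stays
below a fixed bound, follows the reduced flow into $Q_\infty$.
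\item We show that some parameters $(k,\omega)$ give such an orbit.
\end{enumerate}

\subsection{A priori bounds}
\begin{lemma}\label{lem:bounds}
Suppose that the regular orbit satisfies $0\le w\le\frac25v$ on
$(-\infty,\eta_1]$. Then, on this interval,
\begin{enumerate}[(a)]
\item $\ell\le G+k-2$ and $\ell\le\frac27k\,(G+\frac32)$;
\item $u\,(9+v)<27$;
\item $G>0$ up to and including the first time at which $q=\frac52$, and on the
whole interval if there is no such time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $\bt$ is nonincreasing, $y\ge1$. Since $J\ge0$, we have
$\ell=\langle k-J\rangle\le ky$. Insert each of these in \eqref{virial}.

(b) By \eqref{exp}, $u(9+v)\le27-\frac6{25}v+O(v^2)$ near the center. At a point
where $u(9+v)=27$ we have $3-u=3v/(9+v)$, and $w\le\frac25v$ gives
\[
 \frac d{d\eta}\log\big(u(9+v)\big)
 =3-u-v+w+\frac{v(u-1+w)}{9+v}
 \le\frac v{9+v}\Big(u-\frac{17}5-\frac v5\Big)<0 .
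\]
So there is no first such point.

(c) For $0<q\le\frac52$ put
\[
 g(q)=2\sqrt{\big(1-\tfrac25q\big)\big(1-\tfrac15q\big)}<2-\tfrac35q ,
\]
the inequality being that of the arithmetic and geometric means. It is enough to
show that $G>g(q)$ until $q$ passes $\frac52$. By \eqref{exp},
$G=2-\frac35(1-6\omega)q+O(q^2)$. For $\omega=0$, \eqref{qG} gives the next term,
$\frac9{175}q^2$. So $G>g(q)$ near the center in all cases.

Suppose that $G=g(q)$ for a first time, at some $q\in(0,\frac52]$. Before this
time $q$ is increasing and may be used as the independent variable. By \eqref{qG}
and $w\ge0$,
\[
 \frac{d(G^2)}{dq}=\frac{2\dot G}q\ge-\frac{2(G+4)(G+q-2)}{q(2+q)} ,
\]
and this derivative is continuous up to the point of contact. At that point
\[
 (G+4)(G+q-2)<\tfrac25q\,\big(6-\tfrac35q\big)
 \le q(2+q)\big(\tfrac65-\tfrac8{25}q\big),
\]
where the second inequality is equivalent to $q\le\frac52$. Hence
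$d(G^2)/dq>-\frac{12}5+\frac{16}{25}q=d(g^2)/dq$ there. This is impossible at a
first contact.
\end{proof}

\subsection{The exit set}
Put $q_1=\min\{k,\frac52\}$ and consider the closed sets
\begin{align*}
 E_1&=\{\ell\le0\},& E_3&=\{G\le0,\ q\le q_*\},\\
 E_2&=\{J\le0\},& E_4&=\{q\ge q_1,\ H\ge0,\ G\le\tfrac12x\}.
\end{align*}
Let $E_i^\circ$ be the open set obtained by making the inequalities strict. An
orbit in $E_1$ has stopped carrying heat outwards, and one in $E_2$ has lost its
positive entropy gradient. The set $E_3$ catches orbits that fall short of the
saddle, and $E_4$ those that leave the critical manifold on the side $H>0$.

For $\eta$ near $-\infty$ the regular orbit lies in none of the $E_i$, and this
holds locally uniformly in $(k,\omega)$. We say that the orbit \emph{exits} if it
meets $\bigcup E_i$, and we denote the first such time by $\tau$. Up to and
including the time $\tau$ we have $\ell\ge0$ and $0\le w\le\frac25v$, so
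\eqref{deltapos} and Lemma~\ref{lem:bounds} apply. If the orbit does not exit,
they apply on its whole interval of existence.

\begin{lemma}\label{lem:signs}
At any time up to and including the exit time, the following hold.
\begin{enumerate}[(a)]
\item If $G\le0$, then $q>q_1$.
\item If $J=0$, then $\dot J<0$.
\item If $H=0$, $G\le\frac12x$ and $(G,x)\ne(0,0)$, then $\dot H>0$.
\item If $G=\frac12x>0$, $H\ge0$ and $q\ge q_1$, then $\dot G<\frac12\dot x$.
\item If $\ell=0$, then $H\le0$. If also $G>0$, then $H<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:bounds}(c), $G\le0$ can occur only after $q$ has exceeded
$\frac52\ge q_1$. If $k=2$, then $G\ge\ell\ge0$ by Lemma~\ref{lem:bounds}(a), so
$q$ never decreases. If $k>2$, then $q_*>q_1$. Before the exit the orbit avoids
$E_3$, so $q$ increases whenever $q\le q_*$. Thus $q$ cannot return to $q_1$.

(b) Here $x=v>0$, so $\ell>0$, and $H=k$. Put $f=G+\frac32=2u+v-\frac52$. By
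Lemma~\ref{lem:bounds}(a), $f>0$ and $k/\ell\ge7/(2f)$. Then \eqref{Jdot} gives
\[
 u\dot J\le v\Big(u-\frac25v-\frac{ku}\ell\Big)\le\frac vf\,\Theta,\qquad
 \Theta=\big(u-\tfrac25v\big)f-\tfrac72u
 =2u(u-3)+v\big(1+\tfrac15u-\tfrac25v\big).
\]
If $u\le\frac25v$, then $\Theta<0$. Otherwise $\frac25v<u<u_0:=27/(9+v)$, by
Lemma~\ref{lem:bounds}(b). For fixed $v$ the polynomial $\Theta$ is convex in $u$
and negative at $u=\frac25v$, so it is enough to check $u=u_0$. There
$3-u_0=u_0v/9$ and $v=27/u_0-9$, whence
\[
 \frac\Theta v=\frac{23}5+\frac{u_0}5-\Big(\frac{54}{5u_0}+\frac{2u_0^2}9\Big)
 \le\frac{26}5-3\Big(\frac{162}{25}\Big)^{1/3}<\frac{26}5-\frac{27}5<0 .
\]
We used $u_0\le3$ and the inequality of the means for three terms.

(c) With $J=k$, \eqref{Jdot} gives
\[
 u\dot J\le ku\big(G-\tfrac12x\big)-\big(\tfrac k2-1\big)ux-\tfrac25x^2<0 .
\]

(d) Here $\ell>0$, because $x>0$. Put $d=k-2\in[0,\frac32]$ and
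$\mu=u(q-2)=G+4-4u$. We have $w=\frac45G$, $v=G+4-2u$ and $uH=du-\mu+2G$. From
\eqref{qG} and \eqref{xdot},
\[
 \dot G-\tfrac12\dot x\le-\mu+uG+\tfrac15G(1+G)-G\,\frac{uH}\ell .
\]
Since $H\ge0$ and $\ell\le G+d$, we may replace $\ell$ by $G+d$. Multiplying by
$G+d$ and using $u=1+\frac14(G-\mu)$, we find
\begin{equation}\label{face}
 (G+d)\big(\dot G-\tfrac12\dot x\big)\le
 -d\mu+\tfrac15dG(1+G)+G^2\Big(\frac9{20}G-\frac45-\frac\mu4\Big).
\end{equation}
Now $q_1-2\ge d/3$ and $q_1+2\le\frac92$, so
\[
 \mu=(G+4)\,\frac{q-2}{q+2}\ge\frac2{27}\,d\,(G+4)\ge0 .
\]
Maximizing a quadratic in $d$, we obtain
\[
 -d\mu+\tfrac15dG(1+G)\le\frac{27}{200}\,\frac{G^2(1+G)^2}{G+4}.
\]
Moreover $J\ge0$ means $v\ge2G$, that is, $2u\le4-G$. Hence $G<4$ and
$\mu\ge3G-4$. The right side of \eqref{face} is therefore at most $G^2F(G)$, where
\[
 F(G)=\frac{27}{200}\,\frac{(1+G)^2}{G+4}+\frac9{20}G-\frac45
 -\frac14\max\{0,3G-4\}.
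\]
The function $F$ is convex on $[0,\frac43]$ and on $[\frac43,4]$, and
\[
 F(0)=-\tfrac{613}{800},\qquad F(\tfrac43)=-\tfrac{199}{3200},\qquad
 F(4)=-\tfrac{37}{64}.
\]
So $F<0$ on $[0,4]$.

(e) The time in question is $\tau$, and $x=0$. Since $\ell>0$ before $\tau$,
\eqref{lG} gives $uH=\dot\ell\le0$. If $H=0$ and $G>0$, then \eqref{lG} and
\eqref{Jdot} give $\ddot\ell=-u\dot J=-kuG<0$. Then $\ell<0$ just before $\tau$,
which is false.
\end{proof}

\begin{proposition}\label{prop:exit}
An orbit that exits lies in $\bigcup E_i^\circ$ at all times slightly larger than
$\tau$. Consequently the set $\mathcal E$ of parameters $(k,\omega)$ whose orbit
exits is relatively open, and the exit point is continuous on $\mathcal E$.
\end{proposition}
\begin{proof}
We examine the exit point, with (a)--(e) referring to Lemma~\ref{lem:signs}.

If it lies in $E_2$, the orbit enters $E_2^\circ$ by (b).

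Suppose that it lies in $E_4$ and that $(G,x)\ne(0,0)$. If $q=q_1$, then $G>0$ by
(a), so $\dot q>0$. If $H=0$, then $\dot H>0$ by (c). If $G=\frac12x$, then
$\dot G<\frac12\dot x$ by (d). So the orbit enters $E_4^\circ$.

Suppose that it lies in $E_4$ and that $G=x=0$. Then $q=J\le k$, and $q>q_1\ge2$
by (a). Hence $k>2$, $q<q_*$ and $\dot G=u(2-q)<0$. The orbit enters $E_3^\circ$.

Suppose that it lies in $E_3$ but not in $E_4$. Since $G\le0\le x$ and $q>q_1$,
we must have $H<0$. If $G=0$, then $\dot G<0$ by \eqref{G0}. So in all cases $G$
is negative just after $\tau$, $q$ decreases, and the orbit enters $E_3^\circ$.

Finally, suppose that it lies in $E_1$ but not in $E_4$. Then $x=0$, and $H\le0$
by (e). If $H=0$, then $q=k\ge q_1$. As the point is not in $E_4$, this forces
$G>0$, contrary to (e). So $\dot\ell=uH<0$, and the orbit enters $E_1^\circ$.

The last assertion follows from continuous dependence on the parameters. Nearby
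orbits avoid the closed sets $E_i$ until shortly before $\tau$, and they lie in
one of the open sets $E_i^\circ$ shortly after $\tau$.
\end{proof}

\subsection{Reduction to the slow flow}
Let $\mathcal C$ be the set of parameters for which $(\frac72-k)y>50$ at some time
before the exit, or at some time of existence if there is no exit. This set is
relatively open. It will account for orbits that overshoot the saddle.

\begin{lemma}\label{lem:C}
If $(k,\omega)\in\mathcal C\cap\mathcal E$, then $G>1$ at the exit point.
\end{lemma}
\begin{proof}
Put $\nu=(\frac72-k)y$, and let $\nu(\eta_1)>50$ with $\eta_1<\tau$. By
\eqref{virial} and $u<3$ we have $v\ge\nu-\frac72$ up to the time $\tau$. Consider
an interval $[\eta_1,\eta_2]\subset[\eta_1,\tau]$ on which $v\ge20$. There
\[
 \frac d{d\eta}(uv)=uv\,(2-v+2w)\le uv\,\big(2-\tfrac15v\big)\le-2uv .
\]
Since $uv<27$ at $\eta_1$, it follows that
$\int_{\eta_1}^{\eta_2}u\,d\eta\le\frac{27}{40}<\log2$. As $\dot y\ge-uy$, we get
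$\nu>25$ and $v>21$ on this interval. By continuity these bounds hold up to
$\tau$, and then $G=\ell+\nu-\frac32>1$.
\end{proof}

\begin{lemma}\label{lem:iso}
If $\omega=0$, the orbit exits, and $G\le0$ at the exit point.
\end{lemma}
\begin{proof}
The orbit of the isothermal sphere spirals into the focus $(u,v)=(1,2)$, that is,
$(q,G)=(2,0)$ \cite[Ch.~IV]{Cha}. So at some time $G<0$ and $q<2\le q_*$, and the
orbit meets $E_3$. Since $x=0$ and $y=1$, we have $J=q>0$ and $\ell=G+k-2$. Hence
the orbit avoids $E_2$, and it has $G\le0$ on each of $E_1$, $E_3$, $E_4$.
\end{proof}

\begin{proposition}\label{prop:conv}
If $(k,\omega)\notin\mathcal E\cup\mathcal C$, then $k$, $\omega$ and the regular
orbit have all the properties stated in Theorem~\ref{thm:orbit}.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:iso}, $\omega>0$. As the orbit does not exit,
$0<w<\frac25v$ on its interval of existence.

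\emph{Global existence.} By \eqref{delta} and \eqref{deltapos}, $z$ is
nondecreasing. So $\ell=w/(zv)<2/(5z)\le2/(5c)$. Since $(\frac72-k)y\le50$,
\eqref{virial} shows that $G$ is bounded. Therefore $u,v,w$ and $\dot z/z$ are
bounded, and the orbit exists for all $\eta$. The orbit avoids $E_3$, so
$q\ge\min\{q(0),q_*\}$ for $\eta\ge0$. Since $G\ge-\frac32$, the function
$v=(G+4)q/(2+q)$ also has a positive lower bound for $\eta\ge0$.

\emph{The parameter $\eps$ tends to zero.} By \eqref{P}, \eqref{delta} and
\eqref{qG},
\[
 \frac d{d\eta}\log\frac{z\,v^{5/2}}q=\frac32+\frac u2+\delta\ge\frac32 .
\]
Hence $\frac52zv\ge c_0e^{3\eta/2}$ for $\eta\ge0$, with some $c_0>0$, and
$\ell\to0$. If $k=\frac72$, then \eqref{virial} gives $G\to-\frac32$ and so
$q\to0$, a contradiction. Thus $k<\frac72$.

\emph{The orbit approaches the critical manifold.} The function
$h=uH=ku-v+x$ is bounded. By \eqref{xdot} there is $C_0$ such that
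\[
 \big|\dot h-\tfrac52zv\,h\big|\le C_0 .
\]
Suppose that $|h(\eta_1)|>2C_0c_0^{-1}e^{-3\eta_1/2}$ for some $\eta_1\ge0$. Then
$\frac d{d\eta}|h|\ge\frac12c_0|h|$ for all $\eta\ge\eta_1$, and $h$ is unbounded.
We conclude that
\begin{equation}\label{slow}
 w=\tfrac25(v-ku)+O\big(e^{-3\eta/2}\big).
\end{equation}
So $(u,v)$ solves the reduced system \eqref{red} with an exponentially decaying
error.

\emph{The limit is the saddle.} Let $\Omega$ be the set of limit points of $(u,v)$
as $\eta\to\infty$. By Theorem~\ref{thm:asym}(a), it is compact and invariant
under \eqref{red}. By Lemma~\ref{lem:bounds}(a), $2u+v\ge6-k>\frac52$ on $\Omega$.
A point of $\Omega$ with $u=0$ would have $v>\frac52$. Its orbit solves
$\dot v=v(\frac25v-1)$ and is unbounded, which is impossible. So $q$ is continuous
and positive on $\Omega$. At a point where $q$ attains its maximum over $\Omega$,
the equation $\dot q=qG$ gives $G=0$ and $\dot G\le0$. Then \eqref{G0} with $H=0$
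gives $q\le q_*$. In the same way the minimum of $q$ is at least $q_*$. Thus
$q=q_*$ and $G=0$ on $\Omega$, so $\Omega$ consists of the saddle alone. The
convergence of $(u,v)$ is exponential by Theorem~\ref{thm:asym}(b), and that of
$w$ follows from \eqref{slow}.

It remains to exclude $k=2$. In that case $G\ge\ell>0$, so $q$ increases to
$q_*=2$. The proof of Lemma~\ref{lem:bounds}(c) then gives $G\ge g(2)>0$ for all
$\eta$, which contradicts $G\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit}}
By Proposition~\ref{prop:conv}, it is enough to find parameters outside
$\mathcal E\cup\mathcal C$.

\begin{step}The rectangle of parameters.\end{step}
For $\omega=\frac25$, the expansions \eqref{exp} give
\[
 \frac wv=z\ell=\frac25\Big(1+\Big(\frac2{25}+\frac{3a+2b-2}{10}\Big)v+O(v^2)\Big),
\]
uniformly in $k$. By \eqref{hyp}, $J<0$ for all small $\xi>0$. Fix $\xi_0>0$ so
small that this holds at $\xi_0$ for every $k$, and that $\ell>1$, $G>1$ and $q<2$
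on $(0,\xi_0]$ for every $k$ and every $\omega\in[0,\frac25]$. By continuity there
is $\omega_1\in(0,\frac25)$ such that $J<0$ at $\xi_0$ for $\omega=\omega_1$ and
every $k$. All orbits with $\omega=\omega_1$ then exit, at a point that lies only
in $E_2$. We work in the rectangle
\[
 \Pi=[2,\tfrac72]\times[0,\omega_1],
\]
and we suppose, for a contradiction, that $\Pi\subset\mathcal E\cup\mathcal C$.

\begin{step}An open cover.\end{step}
Define three subsets of $\mathcal E\cap\Pi$ by conditions on the exit point:
\[
 \mathcal A:\ H<0,\qquad\qquad
 \mathcal B:\ \text{the point is not in }E_1\cup E_3,\qquad\qquad
 \mathcal D:\ G<1 .
\]
They are relatively open by Proposition~\ref{prop:exit}. They cover
$\mathcal E\cap\Pi$. Indeed, for parameters in neither $\mathcal B$ nor
$\mathcal D$ the exit point has $\ell=0$ and $G\ge1$, and so $H<0$ by
Lemma~\ref{lem:signs}(e). For parameters in $\mathcal B$ the exit point lies in
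$E_2\cup E_4$, where $H\ge0$. Together with Lemma~\ref{lem:C}, this gives
\begin{equation}\label{disj}
 \mathcal A\cap\mathcal B=\emptyset,\qquad \mathcal C\cap\mathcal D=\emptyset .
\end{equation}

\begin{step}The sides of the rectangle.\end{step}
The side $\omega=0$ lies in $\mathcal D$ by Lemma~\ref{lem:iso}. The side
$\omega=\omega_1$ lies in $\mathcal B$ by Step~1.

On the side $k=\frac72$, \eqref{virial} reads $\ell=G+\frac32$. An exit point in
$E_1\cup E_3$ therefore has $G\le0$. So this side lies in
$\mathcal B\cup\mathcal C\cup\mathcal D$.

On the side $k=2$ we have $q_1=q_*=2$, so by Lemma~\ref{lem:signs}(a) no exit
point lies in $E_3$. Consider an exit point in $E_1$. There $H=2-q\le0$. Equality
would give $G>0$ by Lemma~\ref{lem:signs}(a), contrary to
Lemma~\ref{lem:signs}(e). So $H<0$, and this side lies in
$\mathcal A\cup\mathcal B\cup\mathcal C$.

At the corner $(k,\omega)=(2,0)$ we have $\ell=G$. By Lemma~\ref{lem:iso} the exit
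point lies in $E_1$. Hence this corner belongs to $\mathcal A$.

\begin{step}The contradiction.\end{step}
Regard $\Pi$ as a topological triangle with vertices
\[
 p_1=(2,0),\qquad p_2=(\tfrac72,0),\qquad p_3=(2,\omega_1).
\]
Its side from $p_2$ to $p_3$ consists of the segments $k=\frac72$ and
$\omega=\omega_1$. Put $O_1=\mathcal A$, $O_2=\mathcal D$ and
$O_3=\mathcal B\cup(\mathcal C\cap\Pi)$. By Step~2 these open sets cover $\Pi$. By
Step~3, $p_i\in O_i$, and the side from $p_i$ to $p_j$ lies in $O_i\cup O_j$.
Theorem~\ref{thm:kkm} gives a point of
$\mathcal A\cap\mathcal D\cap(\mathcal B\cup\mathcal C)$, which contradicts
\eqref{disj}. This proves Theorem~\ref{thm:orbit}.\qed

\section{The Collapsing Solution}\label{sec:sol}
We now return to the original variables.

\begin{theorem}\label{thm:pde}
Assume \eqref{hyp}. There exist $\alpha\in(2,\frac52)$, $c>0$ and positive, even,
real-analytic functions $\br,\bt$ with $\br(0)=\bt(0)=1$ such that, for every $T$,
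formulas \eqref{ansatz}, \eqref{R} and \eqref{U} define a smooth spherically
symmetric solution of \eqref{sys} on $\mathbb R^3\times(-\infty,T)$. For $\xi>0$,
\[
 \br'<0,\qquad \bt'<0,\qquad \bar s'>0 .
\]
Moreover, there is $\rho_\infty>0$ such that, as $\xi\to\infty$,
\[
 \xi^{\alpha}\br\to\rho_\infty,\qquad
 \xi^{\alpha-2}\bt\to\theta_\infty:=\frac{\rho_\infty}{(3-\alpha)(2\alpha-2)} .
\]
\end{theorem}
\begin{proof}
Take the orbit of Theorem~\ref{thm:orbit} and the profile associated with it in
Section~\ref{sec:dyn}. The derivatives of $\log\br$, $\log\bt$ and $\bar s$ with
respect to $\eta$ are $w-v$, $-w$ and $v-\frac52w$. Their signs follow from
$0<w<\frac25v$. The limits exist by Proposition~\ref{prop:asym}, and the relation
between them comes from $uv=\xi^2\br/\bt\to(3-\alpha)(2\alpha-2)$. By \eqref{U},
$U/r$ is a smooth function of $(r^2,t)$.
\end{proof}

We close by comparing the behavior of the core and of the halo as $t\to T$.

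\medskip\noindent{\bf$\bullet$ density:}
At the center $\rho(0,t)=R^{-\alpha}$, a constant multiple of
$(T-t)^{-\alpha/\chi}$. The exponent $\alpha/\chi$ equals $2\alpha/(6-\alpha)$ for
star clusters and $2\alpha/(3\alpha-2)$ for hard spheres. At each $r>0$ we have
$\rho(r,t)\to\rho_\infty r^{-\alpha}$, so the density blows up only at the center.

\medskip\noindent{\bf$\bullet$ temperature:}
The central value $\theta(0,t)=R^{2-\alpha}$ tends to infinity, although heat flows
outwards at every radius and at all times. For $r>0$,
$\theta(r,t)\to\theta_\infty r^{2-\alpha}$.

\medskip\noindent{\bf$\bullet$ mass and energy:}
The core $r\le R(t)$ has mass proportional to $R^{3-\alpha}$. Its thermal and
gravitational energies are proportional to $R^{5-2\alpha}$. All of these tend to
zero, and no point mass is formed.

\medskip\noindent{\bf$\bullet$ luminosity:}
Since $\chi\ge3-\frac\alpha2$, we have $\chi+2\alpha-5>0$, and
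Proposition~\ref{prop:asym} gives $\bL\to0$ as $\xi\to\infty$. All the heat that
leaves the core is absorbed by the halo.

\begin{remark}
The solution has infinite total mass. Its restriction to a material ball of any
fixed mass is a solution of finite mass that blows up at the time $T$, while the
radius of the ball and the pressure, temperature and heat flux at its surface tend
to finite positive limits. Whether the same collapse occurs in a rigid insulated
container, the setting of \cite{Ant,LBW}, is a question of stability that we do
not address.
\end{remark}

\appendix
\section{Tools from Topology and Differential Equations}
The first result is the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}.

\begin{theorem}\label{thm:kkm}
Let $\Pi$ be a compact topological triangle with vertices $p_1,p_2,p_3$, covered by
relatively open sets $O_1,O_2,O_3$. Suppose that $p_i\in O_i$, and that the side
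joining $p_i$ and $p_j$ lies in $O_i\cup O_j$ for $i\ne j$. Then
$O_1\cap O_2\cap O_3\ne\emptyset$.
\end{theorem}

In \cite{KKM} the sets are closed. The open case follows because, by compactness,
the closed sets $\{p:\operatorname{dist}(p,\Pi\setminus O_i)\ge\epsilon\}$ satisfy
the same hypotheses for small $\epsilon>0$.

\begin{theorem}\label{thm:asym}
Let $f$ be a $C^1$ vector field on $\mathbb R^n$. Let $X$ be a bounded solution of
$\dot X=f(X)+e(\eta)$ on $[0,\infty)$, where $e$ is continuous and decays
exponentially.
\begin{enumerate}[(a)]
\item The set of limit points of $X$ as $\eta\to\infty$ is nonempty and compact,
and it is a union of complete orbits of $\dot X=f(X)$.
\item If $X$ converges to a hyperbolic equilibrium $X_*$ of $f$, then it does so
at an exponential rate.
\end{enumerate}
\end{theorem}

Part (a) is due to Markus \cite{Mar}. For (b), note that $X-X_*$ solves a linear
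system with forcing $e$ whose matrix tends to $Df(X_*)$. Such a system has an
exponential dichotomy on a half-line \cite[Lecture~4]{Cop}, and the variation of
constants formula for its bounded solutions gives the decay.

\end{document}
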